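# Periodic orbits and entropy of weakly coupled Tchebyscheff map lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattices of coupled Tchebyscheff maps are standard models of non-hyperbolic spatiotemporal chaos, and they underlie Beck's chaotic strings. For two sites, Dettmann and Lippolis found numerically that the topological entropy falls like the square root of the coupling $a$. This paper proves that law for every degree and lattice size, gives its coefficient exactly, and finds the next term, of order $a\ln a$. Stability weighted sums over cycles are then evaluated, omitting the cycles closest to the critical points. They give Beck's potentials and the mean Lyapunov exponent explicitly to order $\sqrt a$. All error bounds are uniform in the lattice size.

## 1 Introduction

A coupled map lattice is an array of maps which interact at each time step. We study the ring of $L\ge2$ sites

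$$x_{i,t+1}=(1-a)T(x_{i,t})+\frac{sa}{2}\left[T^b(x_{i-1,t})+T^b(x_{i+1,t})\right],\tag{1}$$

where $T=T_N$ is the Tchebyscheff polynomial of degree $N\ge2$, $T^k$ is its $k$th iterate, $s=\pm1$, and $b=1$ (coupling A) or $b=0$ (coupling B). This defines a map $F$ of the cube $[-1,1]^L$. The cases $N=2,3$ are Beck's chaotic strings [2]. The critical points of $T$ make weak coupling a singular perturbation, and several of the models have stable periodic states at arbitrarily small $a$ [3].

Dettmann and Lippolis [1] computed the cycles for $L=2$ and $N=2,3$, and used them to evaluate Beck's potentials. They fitted the number of solutions of $F^n(x)=x$ by $H(a,n)=N^{2n}\exp(-2nCa^\eta)$, finding $\eta\approx1/2$. They left open the explanation of this exponent, its universality, and the corrections to it.

Groote and Beck [4] later obtained $\sqrt a$ scaling of averages with a log-periodic modulation. Their derivation is perturbative: it assumes ergodicity and treats neighbours as independent to leading order. The series (9) below is theirs, and a version of the Bessel transform in section 3.2 appears in their work with Veermäe [5]. Rigorous results on entropy and escape exist for coupled expanding maps [6, 7], and on the Hölder exponent of the entropy of a single quadratic map [8]. For an expanding map with a small hole of size $p$, the escape rate is known to have a term linear in $p$ [9], followed by one in $p^2\ln p$ [10]. A related mechanism operates here.

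In this paper we show that the topological entropy $h(a)$ of $F$ satisfies

$$\frac{h(a)}L=\ln N-C\sqrt a-C_2\,a\ln\frac1a+O\!\left(a\sqrt{\ln\frac1a}\right),\tag{2}$$

with explicit $C$ and $C_2$, and that the same expansion governs $H(a,n)$. Neither hyperbolicity nor ergodicity is assumed. Section 2 determines which symbol patterns survive the coupling and proves (2). Section 3 treats the stability weights and the averages, and section 4 concludes.

## 2 Periodic solutions

Throughout, $a>0$ is smaller than a constant depending only on $N$. Unless stated otherwise, implied constants depend only on $N$ and the observable. The symbol $\tilde O$ allows an extra fixed power of $\ln(1/a)$. We put

$$m=\lfloor\tfrac12\log_N(1/a)\rfloor,\qquad \ell=\lceil2\log_N(1/a)\rceil,$$

and consider periods $n\ge2\ell$.

### 2.1 Uncoupled system

With $x=\cos\theta$, the map $T$ becomes a zigzag map of $[0,\pi]$ with $N$ full branches of slope $\pm N$, which we label by symbols. Also

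$$(1-x^2)T'(x)^2=N^2(1-T(x)^2).\tag{3}$$

Call $v=(i,t)$ a *node* and write $v+k=(i,t+k)$. The nodes with a given $i$ form a *column*. A *code* assigns a symbol to each node, with period $n$ in time. It determines angles $\theta_v$ and an uncoupled orbit $\xi_v=\cos\theta_v$. Set

$$\sigma_v=\sin\theta_v,\qquad\rho_v=\max(\sigma_v,\sqrt a).$$

Let $\hat\theta_v=\theta_v+O(a^2)$ be the midpoint of the interval of angles specified by the symbols at $v,\dots,v+\ell-1$, and let $\hat\xi_v=\cos\hat\theta_v$. Probabilities of codes refer to independent uniform symbols.

Near each of the $N-1$ critical points $c=\cos\theta_c$ we use the coordinate $w(x)=N(\arccos x-\theta_c)$, in which $T(x)=T(c)\cos w$. A node is *critical* if $W_v=w(\hat\xi_v)$ satisfies $|W_v|\le a^{1/5}$ for some $c$. We then put

$$\gamma_v=\max(|W_v|,\sqrt a),\qquad m_v=\lfloor\log_N(1/\gamma_v)\rfloor\le m,$$

and call $v+1,\dots,v+m_v$ its *tail*. A node at time $0$ is *stalled* if $\sin\hat\theta_v<a^{3/2}$. We need three facts.

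**(U1)** In a tail, $\theta_{v+k}$ is at distance $N^{k-1}|w(\xi_v)|\le1.01/N$ from $\{0,\pi\}$. Hence tail nodes are not critical, and they have $|T'(\xi_{v+k})|\ge0.8N^2$. Given $m_v$, the symbols at $v,\dots,v+m_v$ form one of $2(N-1)$ words.

**(U2)** If $\sigma_u\le a^{1/5}/2$, then either the column of $u$ has a stalled node, or $u=v+k$ with $k\ge1$, $v$ critical and $N^{k-1}|w(\xi_v)|=\arcsin\sigma_u$. Indeed, each step backwards either reaches a critical node or divides the distance from $\{0,\pi\}$ by $N$. If the former never happens, periodicity forces $\sigma=0$ on the whole column.

**(U3)** Let $\eta,\eta_k\ge0$ and $g_v=\eta+\mathbf 1_{v\text{ stalled}}+\eta_{m_v}\mathbf 1_{v\text{ critical}}$. For every set $U$ of nodes,

$$\mathbb E\prod_{v\in U}g_v\le\Big(\eta+2N^{-m}+2\sum_{k\le m}\eta_kN^{-k}\Big)^{|U|}.\tag{4}$$

To see this, expand the product. A critical node forces a word as in (U1). A stalled node forces one of two words at times $m,\dots,2m-1$, and excludes critical nodes from its column at times $0,\dots,2m-1$. Compatible events therefore force words on disjoint sets of nodes, which gives (4).

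### 2.2 Finding periodic orbits

An orbit of (1) solves

$$T(x_v)=x_{v+1}+ae_v(x),\qquad e_{(i,t)}(x)=T(x_{i,t})-\frac s2\sum_\pm T^b(x_{i\pm1,t}).\tag{5}$$

We treat all these equations at once, as is done near an anti-integrable limit [11].

Suppose an orbit $x_v=\cos\varphi_v$ in the cube *follows* a code, meaning that each $x_v$ lies in the closed branch named at $v$. Since $|e_v|\le2$ and $|\arccos y-\arccos y'|\le\pi\sqrt{|y-y'|/2}$,

$$N|\varphi_v-\theta_v|\le|\varphi_{v+1}-\theta_{v+1}|+\pi\sqrt a.$$

Iterating $\ell$ times gives $|\varphi_v-\theta_v|\le\pi\sqrt a+\pi a^2$. Thus $\delta_v=x_v-\xi_v$ obeys

$$|\delta_v|\le10\sqrt a\,\rho_v.\tag{6}$$

We therefore work in the complex polydisc $\mathcal D=\{|\delta_v|\le20\sqrt a\rho_v\text{ for all }v\}$. There $|e_v|\le3$, and (5) reads

$$\tau_v\delta_v=\delta_{v+1}+ae_v(x),\tag{7}$$

where $\tau_v=T'(\xi_v)+O(\sqrt a\rho_v)$ is the mean of $T'$ on the segment from $\xi_v$ to $x_v$.

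*Noncritical nodes.* Here $|T'(\xi_v)|\ge\mathrm{const}\cdot a^{1/5}$, and

$$\rho_{v+1}/|\tau_v|\le(1+O(a^{3/10}))\,\rho_v/N.\tag{8}$$

If $\sigma_{v+1}\ge\sqrt a$, this follows from (3). Otherwise $\xi_v$ is close to $\pm1$, where $|T'|\ge N$. So (7) takes the form $\delta_v=G_v(x)$, with $G_v$ holomorphic and $|G_v|\le12\sqrt a\rho_v$ on $\mathcal D$.

*Critical nodes.* Define

$$S(y)=\sum_{k\ge0}\frac{1-sT^k(y)}{N^{2k}}.\tag{9}$$

The function $S(\cos\theta)$ is Lipschitz in $\theta$ and takes values in $[0,8/3]$. For a critical node $v=(i,t)$ put

$$Z_v=\frac12\sum_\pm S\big(T(c)\,T^b(\hat\xi_{i\pm1,t})\big),\qquad\Delta_v=W_v^2-2aZ_v.$$

Substituting the equations of the tail into the equation at $v$ gives

$$T(x_v)-T(\xi_v)=a\sum_{k=0}^{m_v}P_ke_{v+k}(x)+P_{m_v}\delta_{v+m_v+1},\qquad P_k=\frac1{\tau_{v+1}\cdots\tau_{v+k}}.\tag{10}$$

This step is reversible, because the tail equations are retained.

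Write $\epsilon_k=T^k(c)=\pm1$. On $\mathcal D$ we have $x_{v+k}=\epsilon_k+O(N^{2k}\gamma_v^2)$ for $1\le k\le m_v+1$. In the tail, therefore,

$$\tau_{v+k}=N^2\epsilon_k\epsilon_{k+1}\big(1+O(N^{2k}\gamma_v^2)\big),\qquad|\tau_{v+k}|\ge\tfrac34N^2.$$

The errors form a geometric series with bounded sum, so $P_k=\epsilon_1\epsilon_{k+1}N^{-2k}+O(\gamma_v^2)$. By parity $T^k(\epsilon_1y)=\epsilon_{k+1}T^k(y)$, and hence

$$e_{v+k}(x)=\frac{\epsilon_{k+1}}2\sum_\pm\Big[1-sT^k\big(\epsilon_1T^b(\xi_{i\pm1,t})\big)\Big]+O(\sqrt a+N^{2k}\gamma_v^2).$$

The right side of (10) is thus $a\epsilon_1Z_v+O(\sqrt a\gamma_v^2)$. The left side is $-\frac12\epsilon_1[w(x_v)^2-w(\xi_v)^2](1+O(\gamma_v^2))$. So the equation at $v$ becomes

$$w(x_v)^2=\Delta_v+\Gamma_v(x),\qquad|\Gamma_v|\le K\sqrt a\,\gamma_v^2\ \text{ on }\mathcal D,\tag{11}$$

with $\Gamma_v$ holomorphic and $K=K(N)$.

Let $\mu=24Ka^{3/2}$. Call a critical node *forbidden* if $\Delta_v<-\mu$, *marginal* if $|\Delta_v|\le\mu$, and *free* if $\Delta_v>\mu$. Since $\gamma_v^2\le|\Delta_v|+6a$, we have $|\Gamma_v|\le\frac12\max(|\Delta_v|,\mu)$. In particular, no real orbit follows a code with a forbidden node.

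At a free node, an orbit following the code satisfies $w(x_v)=\operatorname{sgn}(W_v)\sqrt{\Delta_v+\Gamma_v(x)}$. On $\mathcal D$ the right side is holomorphic, and differs from $W_v$ by at most

$$\sqrt{2aZ_v}+|\Gamma_v|/\sqrt{\Delta_v}\le3\sqrt a.$$

This equation therefore also has the form $\delta_v=G_v(x)$ with $|G_v|\le12\sqrt a\rho_v$. For a code without forbidden nodes we are left with the system

$$\delta_v=G_v(x)\quad(v\text{ not marginal}),\qquad w(x_v)^2=\Delta_v+\Gamma_v(x)\quad(v\text{ marginal}).\tag{12}$$

Multiply the right sides by $\lambda\in[0,1]$. Every solution in $\mathcal D$ still has $|\delta_v|\le12\sqrt a\rho_v$ for all $v$, since at marginal nodes $|w(x_v)|^2\le2\mu$. Rouché's theorem in several variables says that the number of zeros, with multiplicity, is constant along a holomorphic homotopy with no zeros on the boundary. Taking $\lambda=0$ shows that (12) has exactly $2^B$ solutions, where $B$ is the number of marginal nodes.

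Call a code *clean* if it has no forbidden, marginal or stalled node. Its solution is unique, and so real by conjugation symmetry. We check that it lies in the cube.

Let $\varepsilon_u=(|x_u|-1)_+$ and $\varepsilon=\max_u\varepsilon_u$. Equation (1) gives $\varepsilon_{u+1}\le N^3(\varepsilon_u+a\varepsilon)$. If $\varepsilon_u>0$, then $\sigma_u^2/2\le20\sqrt a\rho_u$, so $\sigma_u\le40\sqrt a$. By (U2), $u=v+k$ with $v$ critical, and $|W_v|>\sqrt\mu$ implies $N^k=O(a^{-1/4})$. As $\varepsilon_v=0$, we get $\varepsilon_u=O(N^{3k}a\varepsilon)=O(a^{1/4}\varepsilon)$. Hence $\varepsilon=0$.

The orbit of a clean code follows that code, and stays at distance at least $\mathrm{const}\cdot a^{3/4}$ from the critical points. Different clean codes thus give orbits separated by this distance. Define

$$f_v^+=\mathbf 1_{v\text{ marginal}}-\mathbf 1_{v\text{ forbidden}},\qquad f_v^-=-\mathbf 1_{v\text{ forbidden, marginal or stalled}}.$$

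We have proved

$$\mathbb E\prod_v(1+f_v^-)\le N^{-nL}H(a,n)\le\mathbb E\prod_v(1+f_v^+).\tag{13}$$

### 2.3 Topological entropy

Because clean orbits are separated, $h(a)$ is at least the growth rate of the number of clean codes. For an upper bound we must count separated orbits with the same symbols. We adapt the volume argument of Gromov, in the form used by Dinh and Sibony [12]. In this subsection constants may depend on $a$ and $L$, but not on $n$ or the code.

Fix the symbols at times $0\le t<n+m+\ell$ and extend them periodically. An orbit with these symbols obeys (6) for $t\le n+m$. At times $t<n$ it has no forbidden node and satisfies (12). Let $B$ count the marginal nodes at those times.

Regard the $d=L(m+1)$ variables at times $n,\dots,n+m$ as parameters $y$, ranging over their open polydisc $\mathcal D'$. For each $y$, the equations with $t<n$ have $2^B$ solutions, all in a fixed smaller polydisc. They therefore define an analytic set $X$ of pure dimension $d$, which projects properly onto $\mathcal D'$ with at most $2^B$ sheets.

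We use three standard facts [13]. Integration over $X$ is a closed positive current. The integral of $(dd^c\|x\|^2)^d$ over a piece of $X$ is a fixed multiple of its volume. In a ball of radius $r$ centred on $X$ and lying in the polydisc, $X$ has volume at least $\pi^dr^{2d}/d!$, whatever the ambient dimension.

Let $X_\lambda$ be the part of $X$ over the polydisc $\mathcal D'$ shrunk by a factor $\lambda$ about its centre, and set

$$I_k(\lambda)=\int_{X_\lambda}(dd^c\|x\|^2)^k\wedge(dd^c\|y\|^2)^{d-k}.$$

Then $I_0(1)=O(2^B)$. For fixed $\lambda<\lambda'$, insert a smooth cutoff in $y$ and move one $dd^c$ onto it. Since $\|x\|^2=O(n)$, this gives $I_k(\lambda)\le O(n)I_{k-1}(\lambda')$. After $d$ steps we find that $X_{3/4}$ has volume $O(n^d2^B)$.

Take $r<a$. By (6), balls of radius $r$ about our orbits lie in the polydisc and meet $X$ only within $X_{3/4}$. For $(n,2r)$-separated orbits the balls are disjoint, so there are $O(r^{-2d}n^d2^B)$ such orbits. Summing over the symbols, and combining with the lower bound,

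$$\limsup_n\frac1n\ln\mathbb E\prod_v(1+f_v^-)\le h(a)-L\ln N\le\limsup_n\frac1n\ln\mathbb E\prod_{t<n}(1+f_v^+).\tag{14}$$

The last expectation is over codes of period $n+m+\ell$.

### 2.4 Sums over codes

We evaluate such expectations by a standard cluster expansion. The short proof below combines Dobrushin's induction with Barvinok's estimate of the remainder [14].

Let $f_v$ be real random variables on the $M$ vertices of a graph of degree at most $D\ge1$. Assume that families on disjoint, non-adjacent sets are independent. Assume also that $|\mathbb E\prod_{v\in U}f_v|\le p^{|U|}$ for all $U$, with $Dp\le1/30$. Then

$$\ln\mathbb E\prod_v(1+f_v)=\sum_v\left[\mathbb Ef_v-\tfrac12(\mathbb Ef_v)^2\right]+\sum_{\{u,v\}}\operatorname{Cov}(f_u,f_v)+O(MD^3p^3),\tag{15}$$

where the last sum is over pairs of distinct vertices.

To prove this, let $\Xi_U=\mathbb E\prod_{v\in U}(1+\lambda f_v)$ for complex $|\lambda|\le1/(15Dp)$. We show by induction on $|U|$ that $|\Xi_U/\Xi_{U\setminus v}-1|\le1/(D+1)$. Expand the product and group the terms by the connected component $Q$ containing $v$:

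$$\Xi_U-\Xi_{U\setminus v}=\sum_{Q\ni v}\lambda^{|Q|}\,\mathbb E\Big[\prod_{u\in Q}f_u\Big]\,\Xi_{U\setminus\bar Q}.$$

Here $\bar Q$ is $Q$ together with its neighbours. By induction, $|\Xi_{U\setminus\bar Q}/\Xi_{U\setminus v}|\le(1+1/D)^{D|Q|}\le e^{|Q|}$. At most $(eD)^{k-1}$ connected sets of size $k$ contain $v$, and

$$\sum_{k\ge1}(eD)^{k-1}(e|\lambda|p)^k\le2e|\lambda|p\le1/(D+1).$$

This closes the induction. For the full graph, $\Xi$ is therefore a product of at most $M$ factors $1-\lambda/\lambda_j$ with $|\lambda_j|>1/(15Dp)$. Expanding their logarithms to second order at $\lambda=1$ gives (15).

### 2.5 Behaviour in the coupled case

Let $y,y'$ be the cosines of independent uniform angles. Let $y_*$, independent of them, equal $-1$ with probability $\lfloor N/2\rfloor/(N-1)$ and $+1$ otherwise. Put

$$\begin{aligned}L=2:&\quad\nu=1,&Z&=S(y),&Z_*&=S(y_*),\\L\ge3:&\quad\nu=2,&Z&=\tfrac12[S(y)+S(y')],&Z_*&=\tfrac12[S(y_*)+S(y')],\end{aligned}$$

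and define

$$C=\frac{2(N-1)}{\pi N}\,\mathbb E\sqrt{2Z},\qquad C_*=\frac{2(N-1)}{\pi N}\,\mathbb E\sqrt{2Z_*},\qquad C_2=\frac{(1+\nu)C^2-\nu CC_*}{2\ln N}.\tag{16}$$

**Theorem 1.** *For every $N\ge2$ and each coupling in (1), the expansion (2) holds with the constants (16), uniformly in $L\ge2$. The same expansion holds for $(nL)^{-1}\ln H(a,n)$, uniformly in $L\ge2$ and $n\ge2\ell$.*

*Proof.* Let $f_v$ be either $f_v^+$ or $f_v^-$. It depends on $\ell$ consecutive symbols in at most three columns, so $D=O(\ell)$. It vanishes unless $v$ is stalled or $|W_v|\le3\sqrt a$, and in the latter case $m_v\ge m-2$. By (4) we may take $p=O(\sqrt a)$, so the remainder in (15) is $\tilde O(a^{3/2})$ per node. Stalling has probability $O(a^{3/2})$, so we can ignore it in the means and covariances.

*Means.* Given the other columns, the probability that $v$ is critical near $c$ with $\Delta_v<\pm\mu$ is

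$$\frac2{\pi N}\sqrt{(2aZ_v\pm\mu)_+}+O(a^2).$$

The maps $\pm T^b$ preserve the law of $y$, so $Z_v$ is within $O(a^2)$ of a variable distributed as $Z$. Using $\sqrt{Z+\varepsilon}-\sqrt{(Z-\varepsilon)_+}\le2\varepsilon/\sqrt{Z+\varepsilon}$, we obtain

$$\mathbb Ef_v=-C\sqrt a+O\big(a\,\mathbb E(Z+\sqrt a)^{-1/2}\big).$$

For $s=1$, each term of $S(\cos\theta)$ with $N^k\theta\le\pi$ is at least $2\theta^2/\pi^2$. Hence $S(\cos\theta)\ge\mathrm{const}\cdot\theta^2\ln(2\pi/\theta)$. For $s=-1$ the same holds after $\theta\to\pi-\theta$ if $N$ is odd, while $S$ is bounded away from zero if $N$ is even. Since $Z\ge S(y)/2$, integration gives

$$\mathbb Ef_v=-C\sqrt a+O\big(a\sqrt{\ln(1/a)}\big).\tag{17}$$

*Covariances.* Put $q=\lceil\sqrt{\ln(1/a)}\rceil$. Define $W'_v$ like $W_v$, using only the $m+q$ symbols starting at $v$, which we call its *window*. Define $Z'_v$ like $Z_v$, using only $q$ symbols in each neighbouring column. Let $A_v$ be the event that $|W'_v|<\sqrt{2aZ'_v}$ for some $c$. Its probability is $C\sqrt a\,(1+O(N^{-q/2}))$.

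We have $f_v=-\mathbf 1_{A_v}$ unless $|W'_v|$ lies within $O(\sqrt aN^{-q/2})$ of $\sqrt{2aZ'_v}$. Given all symbols outside the window, this has probability $O(\sqrt aN^{-q/2})$. Moreover, $f_v$ and $\mathbf 1_{A_v}$ both vanish outside an event of probability $O(\sqrt a)$ determined by the window. For nodes with disjoint windows it follows that

$$\operatorname{Cov}(f_u,f_v)=\mathbb P(A_u\cap A_v)-C^2a+O(aN^{-q/2}).$$

These errors total $O(a\ell N^{-q/2})=O(a)$ per node.

Now consider a dependent pair, with $v$ later than $u$ by $0\le j<\ell$ steps. The lags $j\le2q$ and $|j-m|\le2q$ contribute $O(aq)$ per node, by (4). The other lags fall into three cases.

1. If $j>m+2q$, or if the columns are neither equal nor adjacent, then $A_u$ and $A_v$ involve disjoint symbols and are independent.

2. If $2q<j<m-2q$ and the columns are equal, then $f_u\ne0$ puts $v$ in the tail of $u$. So $f_uf_v=0$, and the covariance is $-C^2a+O(aN^{-q/2})$.

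3. Let $2q<j<m-2q$ and let the columns be adjacent. On the part of $A_u$ belonging to $c$, the symbols which $A_v$ reads from the column of $u$ are those of the fixed point $T^2(c)$. Its other symbols are independent of that event. At the critical point $c'$, the argument of $S$ for this neighbour is thus frozen at $T(c')T^2(c)$. For uniformly chosen $c,c'$ this has the law of $y_*$. Hence $\mathbb P(A_u\cap A_v)=CC_*a+O(aN^{-q/2})$.

Each column has $\nu$ neighbours, so the covariances sum to

$$ma\left[-C^2+\nu(CC_*-C^2)\right]+O(aq)=-C_2\,a\ln(1/a)+O(aq)$$

per node. Inserting this and (17) in (15) evaluates both sides of (13). It also evaluates both sides of (14), since omitting $m+\ell$ time layers changes the sums of means and covariances by a bounded amount as $n\to\infty$. ∎

The exponent $1/2$ is therefore common to all the models. Neither $C$ nor $C_2$ distinguishes coupling A from coupling B, and neither depends on $L$ once $L\ge3$.

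For comparison with [1], take $L=2$ and write $Z=(1-Y)N^2/(N^2-1)$. Then $|Y|\le1$, $\mathbb EY=0$ and $\mathbb EY^2=(N^2-1)/(2N^2+2)$. The inequalities $1-Y/2-Y^2/2\le\sqrt{1-Y}\le1-Y/2$ give the following bounds.

| model | bounds on $C$ | $C_*$ | fit in [1] for A, B (about $\pm0.02$) |
|---|---|---|---|
| $2^+$ | $0.44<C<0.52$ | $2/\pi$ | 0.50, 0.50 |
| $2^-$ | $0.44<C<0.52$ | $2/(\pi\sqrt3)$ | 0.53, 0.54 |
| $3^\pm$ | $0.50<C<0.64$ | $\sqrt2/\pi$ | 0.61, 0.63 |

In each case $C_2>0$, so a pure square root fit at small finite $a$ should overestimate $C$. The bounds also show that $C_2$ is larger for $2^-$ than for $2^+$, in line with the order of the fitted values.

## 3 Cycle expansions and averages

### 3.1 Cycle weights

The logarithm of the dynamical zeta function generates sums over periodic points with weights $1/|\Lambda|$, where $\Lambda$ is the product of the expanding multipliers [15]. Nearly stable cycles disturb these sums [1]. We remove such cycles by an explicit rule.

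Call a code *regular* if it has no stalled node and $\Delta_v\ge a^{6/5}$ at every critical node. By (11), the second condition discards the cycles passing within a distance of order $a^{3/5}$ of a critical point. Regular codes are clean. Let $\mathcal R_n$ be the corresponding set of periodic points.

*Instability and locality.* Let $x,x'$ be regular orbits whose codes agree within distance $3\ell$ of a node $v$. Near $v$ both lie in the discs defined by the first code. Their difference $\chi=x-x'$ satisfies

$$\tau_u\chi_u=\chi_{u+1}+O(a)\max_{u'}|\chi_{u'}|,$$

where $u'$ runs over $u$ and its spatial neighbours. Here $\tau_u$ is the mean of $T'$ between $x_u$ and $x'_u$, and obeys the estimates of section 2.2.

Let $\bar\chi$ be the maximum of $|\chi_u|/\rho_u$ over the column of $v$ and the adjacent ones, from the time of $v$ until $m+1$ steps later. We claim

$$|\chi_v|/\rho_v\le\tfrac34\bar\chi.\tag{18}$$

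For noncritical $v$ this follows from (8). For critical $v$, substitution along the tail as in (10) gives $|\tau_v\chi_v|=O(\gamma_v^2)\bar\chi$. Both points lie on the same side of $c$, so $|\tau_v|\ge\mathrm{const}\sqrt{\Delta_v}$. Since $\gamma_v^2/\sqrt{\Delta_v}=O(a^{1/5})$, the claim follows.

The same calculation applies to tangent vectors along a regular orbit. Taking a supremum in (18) shows that no nonzero tangent vector stays bounded in forward time. All multipliers therefore exceed 1 in modulus, and $|\Lambda|=|\det DF^n|$.

Iterating (18) also gives locality. If two regular codes agree within distance $\ell^3$ of $v$, their orbits differ by $O(a^{10})$ within distance $\ell$ of $v$.

*Factorisation.* At time $t$ write $DF=(1-a)(I+M_t)\operatorname{diag}T'(x_{i,t})$. The matrix $M_t$ has zero diagonal and at most two nonzero entries per row, each $O(a^{2/5})$. Hence

$$\ln\det(I+M_t)=-\tfrac12\operatorname{tr}M_t^2+O(La^{6/5}).$$

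Set $Y_v=1$ at tail nodes. At all other nodes set

$$Y_v=\sqrt{\frac{1-x_{v+m_v+1}^2}{1-x_v^2}}\ \prod_{k=0}^{m_v}\frac N{|T'(x_{v+k})|},$$

taking $m_v=0$ if $v$ is not critical. Regular codes have $|W_v|\ge a^{1/10}\gamma_v$ at critical nodes. So by (U2), every node outside the tails has $\sigma_v\ge a^{1/5}/2$, and $Y_v$ is well defined. The square roots cancel around each column, giving

$$\frac1{|\Lambda|}=N^{-nL}e^{O(nLa^{6/5})}\prod_v\phi_v,\qquad\phi_{(i,t)}=\frac{Y_{(i,t)}}{1-a}\,e^{(M_t^2)_{ii}/2}.\tag{19}$$

At a noncritical node outside the tails, (3) gives

$$Y_v^2=\frac{1-x_{v+1}^2}{1-T(x_v)^2}=1+O(a^{3/5}).$$

At a critical node, $Y_v$ would equal 1 if $x$ were replaced by $\xi$, so we compare factors. We have $|T'(x_v)|\sqrt{1-x_v^2}=N|\sin w(x_v)|$, which is controlled by (11). The tail derivatives change by a total factor $1+O(\sqrt a)$, since $\sum_k\rho_{v+k}=O(1)$ over the tail. Finally $\sigma_{v+m_v+1}\ge\mathrm{const}\,|W_v|/\gamma_v$, so the numerator changes by a factor $1+O(\sqrt a\gamma_v/|W_v|)$. Thus

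$$Y_v=\frac{|W_v|}{\sqrt{\Delta_v}}\left(1+O(\sqrt a\,\gamma_v^2/\Delta_v)\right).\tag{20}$$

This suggests a model weight $\phi_v^0$. It is $0$ at nodes violating regularity, $|W_v|/\sqrt{\Delta_v}$ at other critical nodes, and $1$ elsewhere.

We now make the true weights local. If the symbols within distance $\ell^3$ of $v$ occur there in some regular code, choose one such code and let $\hat\phi_v$ be its value of $\phi_v$. Otherwise put $\hat\phi_v=\phi_v^0$. The derivatives of $\ln\phi_v$ in the orbit coordinates are $O(1/a)$, so by locality (19) remains true with $\hat\phi_v$. For irregular codes, $\prod_v\hat\phi_v=0$.

Put $f_v=\hat\phi_v-1$ and $f_v^0=\phi_v^0-1$. Critical nodes with $|W_v|\le4\sqrt a$ have probability $O(\sqrt a)$. There $\phi_v^0=O(a^{-1/10})$, and the relative error in (20) is $O(a^{3/10})$. The other critical nodes have probability $O(a^{1/5})$. There $f_v^0=O(a/W_v^2)$, and the relative error is $O(\sqrt a)$. Consequently

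$$\mathbb E|f_v-f_v^0|=O(a^{3/5}).\tag{21}$$

Also, both $|f_v|$ and $|f_v^0|$ are bounded as in (U3), with $\eta=O(a^{3/5})$ and $\eta_k=O(a^{9/10}N^{2k}+\sqrt a)$. So (15) applies with $p=O(a^{2/5})$ and $D=O(\ell^6)$.

### 3.2 Computation of averages

For an observable $V_v$ attached to each node, define

$$\Omega_n=\sum_{x\in\mathcal R_n}\frac1{|\Lambda(x)|},\qquad\langle V\rangle=\frac1{\Omega_n}\sum_{x\in\mathcal R_n}\frac1{|\Lambda(x)|}\,\frac1{nL}\sum_vV_v(x).$$

The mean Lyapunov exponent $\bar\lambda$ is the average of $(nL)^{-1}\ln|\Lambda|$ with the same weights. With $J_1$ the Bessel function, put

$$\Psi(r)=\frac{N-1}N\sum_{k\in\mathbb Z}\mathbb E\left[\sqrt{2Z}\,J_1\big(N^kr\sqrt{2Z}\big)\right],$$

so that $\Psi(Nr)=\Psi(r)$.

**Theorem 2.** *Uniformly in $L\ge2$ and $n\ge2\ell$, we have $(nL)^{-1}\ln\Omega_n=O(a^{3/5})$. Up to errors $\tilde O(a^{3/5})$, for each fixed $j\ge1$,*

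$$\langle T_j(x_i)\rangle=\begin{cases}-\sqrt a\,\Psi(j\sqrt a),&Nj\text{ even},\\0,&Nj\text{ odd},\end{cases}\qquad\langle x_ix_{i+1}\rangle=0,\qquad\bar\lambda=\ln N-\frac\pi2C\sqrt a.$$

The first statement shows that removing cycles produces an escape rate per site smaller than the order $\sqrt a$ being computed.

*Proof.* *Reduction to the model weight.* For the polynomial observables, define $\hat V_v$ from the same regular code as $\hat\phi_v$, and as $V_v(\hat\xi)$ if there is none. For $\bar\lambda-\ln N$, take $\hat V_v=-\ln\hat\phi_v$, or $0$ if $\hat\phi_v=0$. In all cases $\hat V_v=\tilde O(1)$.

Let $\beta=\pm a^{3/5}$. Apply (15) to $f_v$ and to

$$(1+f_v)e^{\beta\hat V_v}-1=f_v+\beta\hat V_v+\beta\hat V_vf_v+\tilde O\big(\beta^2(1+|f_v|)\big),$$

and subtract. Since $p^3+|\beta|p^2+\beta^2=O(a^{6/5})$, equation (19) gives

$$\ln\Big(\frac1{\Omega_n}\sum_{x\in\mathcal R_n}\frac{e^{\beta\sum_vV_v}}{|\Lambda|}\Big)=\beta\sum_v\Big[\mathbb E\hat V_v+\sum_u\operatorname{Cov}(\hat V_v,f_u)\Big]+\tilde O(nLa^{6/5}).\tag{22}$$

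By Jensen's inequality the left side is at least $\beta nL\langle V\rangle$. Using both signs of $\beta$, we find that $\langle V\rangle$ is the mean over $v$ of the bracket, up to $\tilde O(a^{3/5})$.

For a polynomial observable, $\hat V_v-V_v(\hat\xi)=O(\sqrt a)$ always. If $\sin\hat\theta_{v+k}\ge2a^{1/5}$ for $1\le k\le m+1$, then iterating (7) and (8) gives $\delta_v=O(a^{4/5})$. This condition fails with probability $\tilde O(a^{1/5})$. Hence $\mathbb E|\hat V_v-V_v(\hat\xi)|=\tilde O(a^{7/10})$. Now use (21), together with $\mathbb E|f_u^0|=O(a^{2/5})$ and $\mathbb EV_v(\hat\xi)=O(a^2)$. The bracket becomes

$$\sum_u\mathbb E\big[V_v(\hat\xi)f_u^0\big]+\tilde O(a^{3/5}),\tag{23}$$

summed over the $O(\ell)$ nodes $u$ for which the two factors share symbols.

Each term involves fewer than $2\ell$ time layers. We may therefore evaluate it with the exact, uniformly distributed angles of a nonperiodic random symbol sequence. This, and ignoring stalled nodes, changes the term by $O(a)$, because angles move by $O(a^2)$ and $f^0_u$ has variation $O(a^{-1/10})$.

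*A Fourier integral.* Fix the other columns and write $R=R_c=\sqrt{2aZ_u}$. Near $c$, as a function of $W=W_u$, the weight $f_u^0$ differs by $O(a^{3/5})$ in $L^1(\mathbb R)$ from

$$\frac{|W|\,\mathbf 1_{|W|>R}}{\sqrt{W^2-R^2}}-1=-R\int_0^\infty J_1(\kappa R)\cos(\kappa W)\,d\kappa.$$

This identity is formula 6.671.2 of [16]. Fourier inversion gives, uniformly in $\kappa\ge0$,

$$\mathbb E\big[\cos(\kappa\theta_u)f_u^0\mid\text{other columns}\big]=-\frac1N\sum_c\cos(\kappa\theta_c)\,R_cJ_1(\kappa R_c/N)+O(a^{3/5}).\tag{24}$$

Taking $\kappa=0$, and using (15), (19) and (21), proves the statement about $\Omega_n$. It also shows that columns not entering $V_v$ contribute only $\tilde O(a^{3/5})$ to (23).

*The observable $T_j$.* If $u=v+k$ with $k>0$, the conditional mean of $\cos j\theta_v$ given $\theta_u$ is $\cos(j\theta_u/N^k)$ when $N^k$ divides $j$, and zero otherwise. These terms are negligible by (24), as $|J_1(x)|\le x/2$.

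If $v=u+k$ with $k\ge0$, use (24) with $\kappa=jN^k$. For $k\ge2$, the sum $\sum_c\cos(jN^k\theta_c)$ equals $N-1$ when $Nj$ is even and $0$ otherwise. All the $R_c$ have the law of $\sqrt{2aZ}$. Since $|J_1(x)|\le\min(x/2,x^{-1/2})$, extending the sum from $2\le k<\ell$ to all integers costs $O(a)$. This gives the formula for $\langle T_j\rangle$.

*The observable $x_ix_{i+1}$.* By symmetry take $u$ in column $i$. Nodes later than $v$ are negligible as before. For $v=u+k$, equation (24) leaves terms

$$\mathbb E\big[\cos(N^k\vartheta)\,R_cJ_1(N^{k-1}R_c)\big],$$

where $\vartheta$ is the angle next to $u$ in column $i+1$. Now $R_c^2$ is $O(a)$-Lipschitz in $\vartheta$, and $\partial[RJ_1(\kappa R)]/\partial(R^2)=\frac\kappa2J_0(\kappa R)$. One integration by parts in $\vartheta$ shows that each term is $O(a)$.

*The Lyapunov exponent.* Nonzero values of $\hat\phi_v$ exceed $1/2$, so $|\hat V_v|\le2|f_v|$. By (4) and (21), the bracket in (22) is $-\mathbb E[\phi_v^0\ln\phi_v^0]+\tilde O(a^{3/5})$. Substituting $w=\sqrt{W^2-R^2}$,

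$$\mathbb E[\phi_v^0\ln\phi_v^0]=\frac{N-1}{\pi N}\,\mathbb E\int_0^\infty\ln\Big(1+\frac{R^2}{w^2}\Big)dw+\tilde O(a^{3/5}).$$

The integral equals $\pi R$, so the main term is $\frac\pi2C\sqrt a$. ∎

Beck's self-interacting potentials are $V^{(2)}=\frac12T_1-\frac16T_3$ for $N=2$, and $V^{(3)}=\frac38+\frac14T_2-\frac18T_4$ for $N=3$. Up to $\tilde O(a^{3/5})$, their cycle averages are

$$\langle V^{(2)}\rangle=-\sqrt a\left[\tfrac12\Psi(\sqrt a)-\tfrac16\Psi(3\sqrt a)\right],\qquad\langle V^{(3)}\rangle=\tfrac38-\sqrt a\left[\tfrac14\Psi(2\sqrt a)-\tfrac18\Psi(4\sqrt a)\right].$$

These have the log-periodic form predicted in [4]. The interaction potential $\frac12x_ix_{i+1}$ has no term of order $\sqrt a$. Since $\int_0^\infty J_1(x)\,dx/x=1$, the mean of $\Psi$ over a period of $\ln r$ is $\pi C/(2\ln N)$.

## 4 Conclusions and outlook

The square root law of [1] holds for all degrees and lattice sizes. A cycle is lost when the local quantity $\Delta_v$ becomes negative, up to an uncertainty too small to affect either term of (2). The correction in $a\ln a$ arises because a passage near a critical point is followed by a long stay near a fixed point. This stay prevents further losses in that column and alters the rate of loss in its neighbours.

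The same constant $C$ controls the weighted cycle sums. To leading order, the mean Lyapunov exponent falls $\pi/2$ times as fast as the topological entropy per site, for every model and lattice size.

Theorem 1 counts all orbits, whereas Theorem 2 concerns the regular cycles. It makes no claim about Lebesgue typical trajectories, which may be captured by stable states [3]. It remains open for which couplings direct simulation converges to the same averages.
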